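\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand\GF[1]{\mathbb{F}_{#1}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\one{\mathbf{1}}

\title{Cube tilings without large common faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the largest integer such that every tiling of $\RR^n$ by translates of the unit cube contains two cubes with a common $K_n$-dimensional face. Lagarias and Shor raised the problem of determining $K_n$ when they disproved Keller's conjecture $K_n=n-1$, and in 1994 they showed that $K_n\le n-\frac13\sqrt n$. We prove that $K_n\le\frac34n+3$; thus $n-K_n$ has order~$n$. For tilings with half-integer centers, we obtain the bound $\frac45n+5$.

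The tilings are explicit. They come from a Boolean function assembled by a selector step like the one that produces perfect colorings with many essential arguments. This function can be evaluated in two opposite orders. We tile its zeros according to one order and its ones according to the other.
\end{abstract}

\section{Introduction}

This paper shows that Keller's cube-tiling conjecture fails by a margin linear in the dimension. We construct tilings of $\RR^n$ by unit cubes in which every face common to two cubes has codimension at least $n/4-3$. The best bound we know of in the literature has $\sqrt n/3$ in place of $n/4-3$. The construction is carried out for partitions of a hypercube into subcubes.
\medskip

A \emph{cube tiling} of $\RR^n$ is a family of translates $\lambda+[0,1]^n$, $\lambda\in\Lambda$, that cover $\RR^n$ and have disjoint interiors. A \emph{common face} of two cubes is a set that is a complete face of each of them. Keller~\cite{Keller} conjectured that every cube tiling contains two cubes with a common face of dimension $n-1$. This is true for lattice tilings~\cite{Hajos}, for $n\le6$~\cite{Perron}, and for $n=7$~\cite{BHMN}. It is false for $n\ge10$~\cite{LS92} and, in fact, for $n\ge8$~\cite{Mackey}.

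The size of the failure is measured by the following two problems.

\begin{itemize}
\item[{[$K$]}] What is the largest integer $K_n$ such that every cube tiling of $\RR^n$ contains two cubes with a common face of dimension $K_n$? In particular, how fast does $n-K_n$ grow?
\end{itemize}

This problem was posed by Lagarias and Shor~\cite[Section~3]{LS92}. The counterexamples in \cite{LS92,Mackey} belong to a special class of tilings, described by cliques in the Keller graphs of Corr\'adi and Szab\'o~\cite{CS}.

\begin{itemize}
\item[{[$K^*$]}] What is the corresponding number $K^*_n$ for the $2\ZZ^n$-periodic cube tilings with all centers in $\frac12\ZZ^n$? Clearly, $K_n\le K_n^*$.
\end{itemize}

The closest earlier result is the following.

\begin{proposition}[Lagarias and Shor~\cite{LS94}]\label{p:LS}
There are cube tilings of $\RR^n$ in which no two cubes have a common face of dimension exceeding $n-\frac13\sqrt n$.
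\end{proposition}

It leaves the order of $n-K_n$ anywhere between $\sqrt n$ and~$n$. We show that the order is~$n$.

One step of our construction resembles Krotov's recursive construction of perfect colorings without non-essential arguments~\cite[Theorem~1]{Krotov}. There, a Reed--Muller-type coloring of a few new arguments selects a member of a uniform collection of colorings, together with the group of arguments on which that member is evaluated. The resemblance is to its smallest case, with a binary alphabet and the collection $\{C,1+C\}$. In this case, which also underlies the examples of Tarannikov~\cite{Tarannikov} and of Chiarelli, Hatami, and Saks~\cite{CHS}, the step produces the function $y_0+C_{y_0+y_1}$, where $C_0$ and $C_1$ are copies of $C$ on disjoint groups of arguments.

In~\cite{Krotov}, the separate groups serve to multiply the number of essential arguments. In a tiling, they prevent two cubes with different values of the selector from having a common face. This takes care of every block of coordinates except the one that is read last. To deal with that block, we use the fact that the selector and the selected pair can exchange their roles:
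\begin{equation}\label{eq:sel}
y_0+C_{y_0+y_1}=C_0+y_{C_0+C_1}
\qquad\text{for all } y_0,y_1,C_0,C_1\in\GF2 .
\end{equation}
Indeed, both sides equal $y_0+C_0+(y_0+y_1)(C_0+C_1)$. So, a function built from such steps can be read from either end.

Two further ideas are due to Lagarias and Shor. One is to use a region that can be tiled in two different ways~\cite{LS92}. The other is to form a tiling from one half of a linear family of cubes and one half of the transposed family, as in their circulant construction~\cite{LS94}; Lemma~\ref{l:switch} is modelled on it. The proofs below do not depend on any cited result.

The results are arranged as follows. Theorem~\ref{th:main} assembles a code with large distance from two ingredients, a chain and a terminal. Theorem~\ref{th:codes} gives the resulting parameters. Theorem~\ref{th:geom} translates them into the bounds
$$
K_n\le\tfrac34n+3,\qquad K_n^*\le\tfrac45n+5 .
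$$
Corollary~\ref{c:order} states the order of growth in both problems. We do not claim that the constants $\frac34$ and $\frac45$ are optimal.

We first introduce the combinatorial language used throughout.

\subsection{Words, distances, tiling codes}

For each \emph{position} $i\in\{1,\ldots,n\}$, let $A_i$ be a finite set, whose elements are called \emph{arguments}. An \emph{assignment} $\xi$ gives every $\theta\in A_i$ a value $\xi_i(\theta)\in\GF2$. Thus, assignments are the vertices of a hypercube of dimension $|A_1|+\ldots+|A_n|$. A \emph{Boolean function} is an $\GF2$-valued function of the assignment.

A \emph{word} of length $n$ is a pair $(x,v)$, where $x\in A_1\times\ldots\times A_n$ is its \emph{support} and $v\in\GF2^n$ is its \emph{value vector}. It \emph{covers} the assignments with $\xi_i(x_i)=v_i$ for all~$i$. Two words \emph{clash} in a position if they have the same argument but different values there. They cover disjoint sets if and only if they clash in some position.

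A \emph{code} is a set of words of the same length. It is a \emph{tiling code} if every assignment is covered by exactly one of its words. A word covers the fraction $2^{-n}$ of all assignments, so a tiling code is the same as a set of $2^n$ pairwise clashing words. In particular, adding unused arguments does not affect this property.

The \emph{distance} $d(w,\tilde w)$ between two words with the same support is the Hamming distance between their value vectors. For different supports, we put $d(w,\tilde w)=\infty$. For a code $T$, let $d(T)$ be the least distance between two distinct words of~$T$. For two codes, let $d(T,T')$ be the least distance between a word of $T$ and a word of~$T'$; it is $0$ if they share a word. We will see in Section~\ref{s:geom} that a tiling code $T$ yields a cube tiling whose common faces have codimension at least $d(T)$.

Distances add up under concatenation of words. If $T$ is a tiling code and, for each $w\in T$, a tiling code $T_w$ is given on a common block of new positions, then the concatenations $ww'$, $w\in T$, $w'\in T_w$, form a tiling code.

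A tiling code $T$ \emph{determines} a Boolean function $h$ if $h$ is constant on the set covered by each word $w\in T$. We denote this constant by $h(w)$. If, in addition,
$$
h(w)\ne h(\tilde w)\qquad\text{for all $w,\tilde w\in T$ with } 0<d(w,\tilde w)<D,
$$
then $T$ is called \emph{$D$-good for}~$h$.

\begin{lemma}\label{l:glue}
Suppose that tiling codes $T'$ and $T''$ are $D$-good for the same Boolean function $g$ and that $d(T',T'')\ge D$. Then
$$
T=\{w\in T':\ g(w)=0\}\cup\{w\in T'':\ g(w)=1\}
$$
is a tiling code with $d(T)\ge D$.
\end{lemma}
\begin{proof}
The first part of $T$ partitions $g^{-1}(0)$, and the second partitions $g^{-1}(1)$. Distinct words in one part have the same value of $g$, so their distance is at least~$D$. Words in different parts are at distance at least $d(T',T'')$.
\end{proof}

\section{Main construction}\label{s:main}

We will apply Lemma~\ref{l:glue} to a function on three blocks of positions. The middle block carries a chain, which keeps $T'$ far from $T''$. The two outer blocks carry terminals, which make $T'$ and $T''$ good. In this section, values of words and of functions are added in $\GF2$, and vectors are added component-wise.

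\subsection{Chains}

A \emph{$D$-chain} of length $m$ consists of four Boolean functions $N_{ab}$, $a,b\in\GF2$, and four tiling codes $X_0$, $X_1$, $Y_0$, $Y_1$ of length $m$ such that
\begin{itemize}
\item[(C1)] $X_a$ determines $N_{a0}$ and $N_{a1}$ and is $D$-good for $N_{a0}+N_{a1}$;
\item[(C2)] $Y_b$ determines $N_{0b}$ and $N_{1b}$ and is $D$-good for $N_{0b}+N_{1b}$;
\item[(C3)] any two of the four codes are at distance at least~$D$.
\end{itemize}
So, the $X$-codes read the rows of the array $(N_{ab})$, and the $Y$-codes read its columns.

\begin{lemma}\label{l:chain}
For all integers $D\ge1$ and $m\ge D+2$, there is a $D$-chain of length $m$ with two arguments in every position.
\end{lemma}
\begin{proof}
Let $A_i=\GF2$ for all $i$. For $x=(x_0,\ldots,x_{m+1})\in\GF2^{m+2}$ and $c\in\GF2$, let $w_c(x)$ be the word with support $(x_1,\ldots,x_m)$ and values
$$
v_i=x_{i-1}+x_{i+1}+c,\qquad i=1,\ldots,m .
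$$
Put
$$
X_a=\{w_0(x):\ x_0=0,\ x_1=a\},\qquad
Y_b=\{w_1(y):\ y_{m+1}=0,\ y_m=b\}.
$$
An assignment $\xi$ is covered by $w_0(x)$ if and only if $x_{i+1}=x_{i-1}+\xi_i(x_i)$ for $i=1,\ldots,m$. Given $x_0$ and $x_1$, this recurrence has exactly one solution. Hence $X_a$ is a tiling code. The same holds for $Y_b$, by the recurrence $y_{i-1}=y_{i+1}+\xi_i(y_i)+1$.

Fix $\xi$, $a$, and $b$. Let $w_0(x)\in X_a$ and $w_1(y)\in Y_b$ be the words covering~$\xi$, and put $t_i=1+x_i+y_i$ for $0\le i\le m+1$. If $1\le i\le m$ and $t_i=1$, then the two words have the same argument in position~$i$. They must have the same value there, which means $t_{i-1}+t_{i+1}=1$. Therefore
$$
t_i(t_{i-1}+t_{i+1}+1)=0,\qquad i=1,\ldots,m .
$$
In the sum of these equations, each product $t_it_{i+1}$ with $1\le i<m$ occurs twice. What remains is
$$
t_0t_1+t_mt_{m+1}+t_1+\ldots+t_m=0 .
$$
Substituting $x_0=y_{m+1}=0$, $x_1=a$, and $y_m=b$ in the two products gives
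\begin{equation}\label{eq:N}
\sum_{i=1}^m x_i+(1+x_m+b)(1+x_{m+1})
=m+\sum_{i=1}^m y_i+(1+y_1+a)(1+y_0).
\end{equation}
Define $N_{ab}(\xi)$ as the common value of the two sides.

The left side depends only on $b$ and on the word of $X_a$ covering~$\xi$. So, $X_a$ determines $N_{a0}$ and $N_{a1}$, and
$$
N_{a0}+N_{a1}=1+x_{m+1}.
$$
Two distinct words of $X_a$ with the same support have different $x_{m+1}$. This proves (C1). In the same way, the right side of~\eqref{eq:N} gives $N_{0b}+N_{1b}=1+y_0$ and proves (C2).

The codes $X_0$ and $X_1$ use different arguments in position~$1$, and $Y_0$ and $Y_1$ use different arguments in position~$m$. Finally, if $w_0(x)$ and $w_1(y)$ have the same support, then their values differ in all positions $2,\ldots,m-1$. This proves (C3).
\end{proof}

\subsection{Switches and terminals}

A \emph{$D$-switch} is a triple $(P,R_0,R_1)$ of pairwise disjoint codes such that $P\cup R_0$ and $P\cup R_1$ are tiling codes and
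$$
d(P)\ge D,\qquad d(R_0\cup R_1)\ge D .
$$
In particular, $R_0$ and $R_1$ cover the same set of assignments. Nothing is required of the distance between $P$ and $R_0\cup R_1$.

We construct switches of length $r=3k+2$, $k\ge1$. Let $\GF4=\{0,1,\omega,\omega^2\}$ and
$$
\langle\alpha,\beta\rangle=\alpha\beta^2+\alpha^2\beta,\qquad \alpha,\beta\in\GF4 .
$$
This is a symmetric $\GF2$-bilinear form. It equals $1$ if $\alpha$ and $\beta$ are distinct and nonzero, and it equals $0$ otherwise. Put
$$
s_0=s_r=0,\qquad s_i=\omega^i\quad(0<i<r),\qquad \tau_i=s_{i-1}+s_i\quad(1\le i\le r).
$$
Then $\tau_1=\tau_r=\omega$. In the $3k$ \emph{inner} positions $2\le i\le r-1$, we have $\tau_i=\omega^{i+1}$.

Define $\GF2$-linear maps $\gamma:\GF2^r\to\GF4$ and $u:\GF4\to\GF2^r$ by
$$
\gamma(x)=\sum_{i=1}^r x_i\tau_i,\qquad u(\delta)_i=\langle\tau_i,\delta\rangle .
$$
With $\one$ denoting the all-one vector, we have
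\begin{equation}\label{eq:gamma}
\gamma(\one)=0,\qquad u(\delta)\cdot x=\langle\gamma(x),\delta\rangle .
\end{equation}
For $\delta\ne0$, the vector $u(\delta)$ has exactly two ones in any three consecutive inner positions.

Finally, define a binary $r\times r$ matrix $M$ by
$$
(Mx)_i=x_{i-1}+x_{i+1}+\sum_{j<i}\langle\tau_i,\tau_j\rangle x_j,
$$
where $x_0=x_{r+1}=0$. The transpose $M^{\mathrm T}$ is given by the same formula with the sum over $j>i$. Hence
\begin{equation}\label{eq:MM}
Mx+M^{\mathrm T}x=u(\gamma(x)).
\end{equation}

Let $L$ be $M$ or $M^{\mathrm T}$. We call a nonzero vector $z\in\GF2^r$ \emph{$L$-closed} if $(Lz)_i=0$ whenever $z_i=0$.

\begin{lemma}\label{l:closed}
If $z$ is $M$-closed or $M^{\mathrm T}$-closed, then $z_1=z_r=1$ and $\gamma(z)=0$.
\end{lemma}
\begin{proof}
Let $z$ be $M$-closed. If $z_1=\ldots=z_i=0$, then $z_{i+1}=(Mz)_i=0$. Since $z\ne0$, it follows that $z_1=1$. Put $\sigma_i=\sum_{j\le i}z_j\tau_j$; then $\sigma_1=s_1$.

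\begin{itemize}
\item[(*)] \emph{If $i<r$, $z_i=1$, and $\sigma_i=s_i$, then $z_l=1$ and $\sigma_l=s_l$ for some $l$ with $i<l\le r$.}

If $z_{i+1}=1$, take $l=i+1$. Otherwise, let $z_{i+1}=\ldots=z_t=0$ with $t\le r$ as large as possible. For $i<j\le t$, we have
$$
0=(Mz)_j=z_{j-1}+z_{j+1}+\langle\tau_j,s_i\rangle .
$$
Add these equations and use $\tau_{i+1}+\ldots+\tau_t=s_i+s_t$. The result is
$$
1+z_{t+1}+\langle s_t,s_i\rangle=0 .
$$
This excludes $t=r$, because $z_{r+1}=0$ and $s_r=0$. So, $t<r$, $z_{t+1}=1$, and $\langle s_t,s_i\rangle=0$. As $s_t$ and $s_i$ are nonzero, they are equal. Then $\sigma_{t+1}=s_t+\tau_{t+1}=s_{t+1}$, and we take $l=t+1$.
\end{itemize}

Applying (*) repeatedly, we arrive at $z_r=1$ and $\gamma(z)=\sigma_r=s_r=0$.

The argument used only that $s_0=s_r=0$ and that the other $s_i$ are nonzero. Reversing the order of the positions turns $M^{\mathrm T}$ into the matrix $M$ built from the sequence $s_r,s_{r-1},\ldots,s_0$. So, the claim holds for $M^{\mathrm T}$-closed vectors too.
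\end{proof}

\begin{lemma}\label{l:switch}
For every $k\ge1$, there is a $(2k+1)$-switch of length $r=3k+2$ with $A_i=\GF2$ for all~$i$. Moreover, each of its words with support $x$ has a value vector that coincides with $Mx+u(\delta)$ in the inner positions, for some $\delta\in\GF4$.
\end{lemma}
\begin{proof}
Let $e=(1,0,\ldots,0)$. For $\beta\in\{0,1\}\subset\GF4$, put $e_\beta=e+u(\beta)$ and define
\begin{gather*}
V(x)=(x,\ Mx),\qquad W_\beta(x)=(x,\ M^{\mathrm T}x+e_\beta),\\
\phi_\beta(x)=(\one+x)\cdot Mx+e_\beta\cdot x,\\
T_\beta=\{V(x),\ W_\beta(x):\ x\in\GF2^r,\ \phi_\beta(x)=0\}.
\end{gather*}
We first show that $T_\beta$ is a tiling code.

\begin{itemize}
\item[(*)] \emph{If $z$ is $M$-closed or $M^{\mathrm T}$-closed, then $\phi_\beta(x+z)=\phi_\beta(x)+1$ for all~$x$.}

By Lemma~\ref{l:closed}, $z_1=1$ and $\gamma(z)=0$. By~\eqref{eq:MM}, $Mz=M^{\mathrm T}z$, so $z$ is $M$-closed in both cases, and $(\one+z)\cdot Mz=0$. By~\eqref{eq:gamma}, $e_\beta\cdot z=z_1=1$. Hence $\phi_\beta(z)=1$, and
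$$
\phi_\beta(x+z)=\phi_\beta(x)+\phi_\beta(z)+x\cdot(Mz+M^{\mathrm T}z)=\phi_\beta(x)+1 .
$$

\item[(**)] \emph{If $\phi_\beta(x)=\phi_\beta(y)$, then $V(x)$ and $W_\beta(y)$ clash.}

Modulo $2$, the number of positions in which they clash is
$$
(\one+x+y)\cdot(Mx+M^{\mathrm T}y+e_\beta).
$$
In this product, the terms $y\cdot Mx$ and $x\cdot M^{\mathrm T}y$ cancel. By \eqref{eq:gamma} and~\eqref{eq:MM}, we have $e_\beta\cdot\one=1$ and
$$
(\one+y)\cdot(My+M^{\mathrm T}y)=\langle\gamma(y),\gamma(y)\rangle=0 .
$$
So, the product equals $\phi_\beta(x)+\phi_\beta(y)+1=1$.
\end{itemize}

For $x\ne y$, the words $V(x)$ and $V(y)$ fail to clash only if $x+y$ is $M$-closed. Similarly, $W_\beta(x)$ and $W_\beta(y)$ fail to clash only if $x+y$ is $M^{\mathrm T}$-closed. By (*), neither can happen when $\phi_\beta(x)=\phi_\beta(y)=0$. Together with (**), this shows that the listed words of $T_\beta$ clash pairwise. The vector $\one$ is trivially $M$-closed, so by (*) the function $\phi_\beta$ has exactly $2^{r-1}$ zeros. Thus $|T_\beta|=2^r$, and $T_\beta$ is a tiling code.

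By~\eqref{eq:gamma}, $\phi_1(x)=\phi_0(x)+\langle\gamma(x),1\rangle$. Put
$$
P=\{V(x):\ \phi_0(x)=\phi_1(x)=0\},\qquad R_\beta=T_\beta\setminus P .
$$
Then $P\cup R_\beta=T_\beta$, and the words of $P$ have distinct supports. Consider a support $x$ that occurs in $T_0\cup T_1$. There are two cases.

If $\langle\gamma(x),1\rangle=0$, then $\phi_0(x)=\phi_1(x)=0$. The only word of $R_0$ with this support is $W_0(x)$, and the only word of $R_1$ is $W_1(x)$. Their value vectors differ by $u(1)$, which has $2k$ ones in the inner positions and ones in both end positions. So, their distance is $2k+2$.

If $\langle\gamma(x),1\rangle=1$, then $\gamma(x)\notin\{0,1\}$, and $\phi_\beta(x)=0$ for exactly one~$\beta$. The support $x$ occurs only in $R_\beta$, in the words $V(x)$ and $W_\beta(x)$. By~\eqref{eq:MM}, their value vectors differ by $e+u(\delta)$, where $\delta=\gamma(x)+\beta\ne0$. This vector has $2k$ ones in the inner positions. Since $\tau_1=\tau_r$, it has a one in exactly one end position. So, their distance is $2k+1$.

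Hence $R_0$ and $R_1$ are disjoint, and $d(R_0\cup R_1)\ge2k+1$. The last claim of the lemma holds because $M^{\mathrm T}x+e_\beta=Mx+u(\gamma(x)+\beta)+e$.
\end{proof}

For example, if $k=1$, then $Mx=(x_2,\,x_3,\,x_4,\,x_1+x_2+x_5,\,x_2)$. The $32$ words of $T_0$ form $16$ pairs with a common support. Four pairs are at distance~$1$, and the other twelve are at distance~$3$.

Next, we turn switches into the second ingredient. A \emph{$D$-terminal} of length $\ell$ consists of two Boolean functions $E_0$, $E_1$ and three tiling codes $J$, $S_0$, $S_1$ of length $\ell$ such that
\begin{itemize}
\item[(T1)] $J$ determines $E_0$ and $E_1$ and is $D$-good for $E_0+E_1$;
\item[(T2)] $S_t$ is $D$-good for $E_t$, $t\in\GF2$;
\item[(T3)] $d(S_0,S_1)\ge D$.
\end{itemize}
In terms of~\eqref{eq:sel}, the code $J$ is used when the pair $(E_0,E_1)$ acts as a selector, and $S_t$ is used when $E_t$ is selected.

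\begin{lemma}\label{l:terminal}
Let $(P^t,R_0^t,R_1^t)$, $t\in\GF2$, be two $D$-switches of length $r$ such that
\begin{equation}\label{eq:apart}
d(P^0\cup R^0_0\cup R^0_1,\ P^1\cup R^1_0\cup R^1_1)\ge D .
\end{equation}
Then there is a $D$-terminal of length $r+1$ that uses the arguments of these switches and two arguments in the new position.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be the arguments in position $r+1$. For a code $C$ of length $r$, write $Cp_c$ for the code obtained by appending the argument $p$ with value $c$ to each word; define $Cq_c$ likewise. Let $E_t$ be the characteristic function of the set covered by $P^tp_t$. Put
\begin{align*}
J&=(P^0\cup R^0_0)p_0\ \cup\ (P^1\cup R^1_0)p_1,\\
S_t&=P^tp_0\ \cup\ P^tp_1\ \cup\ R^t_0q_0\ \cup\ R^t_1q_1 .
\end{align*}
The code $J$ is a tiling code because each $P^t\cup R^t_0$ is one. The code $S_t$ is a tiling code because both $R^t_0$ and $R^t_1$ partition the complement of the set covered by~$P^t$.

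On the words of $(P^t\cup R^t_0)p_t$, the function $E_{1+t}$ vanishes, while $E_t$ equals $1$ on $P^tp_t$ and $0$ on $R^t_0p_t$. So, $J$ determines both functions. Take two distinct words of $J$ at distance less than~$D$. By~\eqref{eq:apart}, they come from the same switch~$t$. They cannot both lie in $P^tp_t$ or both lie in $R^t_0p_t$. Hence $E_0+E_1$ takes different values on them. This proves (T1).

On $S_t$, the function $E_t$ equals $1$ on the words of $P^tp_t$ and $0$ on all other words. Take two distinct words of $S_t$ at distance less than~$D$. They have the same last argument. It cannot be $q$, since $R^t_0$ and $R^t_1$ are disjoint and $d(R^t_0\cup R^t_1)\ge D$. So, it is $p$. As $d(P^t)\ge D$, the two words extend the same word of $P^t$ by different values of~$p$, and $E_t$ takes different values on them. This proves (T2).

Property (T3) follows from~\eqref{eq:apart}.
\end{proof}

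\subsection{Construction}

\begin{theorem}\label{th:main}
Suppose that there are a $D$-chain of length $m$ and a $D$-terminal of length~$\ell$. Then there is a tiling code $T$ of length $2\ell+m$ with $d(T)\ge D$. Each of its positions has the arguments of a position of the chain or of the terminal.
\end{theorem}
\begin{proof}
Divide the positions into three blocks of lengths $\ell$, $m$, $\ell$, and place the chain on the middle block. Place a copy of the terminal on each outer block. Denote the functions of the left copy by $F_0$, $F_1$ and those of the right copy by $E_0$, $E_1$. The codes of the two copies are marked with the superscripts $\mathrm L$ and~$\mathrm R$. Put
$$
a=F_0+F_1,\qquad b=E_0+E_1,\qquad g=F_0+N_{ab}+E_0 .
$$
Here $a$, $b$, and $g$ are Boolean functions of the assignment on all three blocks.

Apply~\eqref{eq:sel} to the pairs $(N_{a0},N_{a1})$ and $(E_0,E_1)$. This gives
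\begin{equation}\label{eq:forward}
g=F_0+N_{a0}+E_t,\qquad\text{where } t=N_{a0}+N_{a1}.
\end{equation}
Applying it to the pairs $(N_{0b},N_{1b})$ and $(F_0,F_1)$ instead gives
\begin{equation}\label{eq:backward}
g=E_0+N_{0b}+F_{t'},\qquad\text{where } t'=N_{0b}+N_{1b}.
\end{equation}

Let $T'$ consist of the words $w_1w_2w_3$ chosen from left to right as follows:
\begin{align*}
&w_1\in J^{\mathrm L};\\
&w_2\in X_a,&&\text{where } a=F_0(w_1)+F_1(w_1);\\
&w_3\in S_t^{\mathrm R},&&\text{where } t=N_{a0}(w_2)+N_{a1}(w_2).
\end{align*}
At each step, the word is taken from a tiling code, so $T'$ is a tiling code. The words $w_1$, $w_2$, $w_3$ determine the three summands in~\eqref{eq:forward}, respectively. Hence $T'$ determines~$g$.

We claim that $T'$ is $D$-good for~$g$. Let $w_1w_2w_3$ and $\tilde w_1\tilde w_2\tilde w_3$ be distinct words of $T'$ at distance less than~$D$. Then their distance in each block is less than~$D$.
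\begin{itemize}
\item Since $d(X_0,X_1)\ge D$, the two words have the same~$a$. By (T1), $w_1=\tilde w_1$.
\item Since $d(S_0^{\mathrm R},S_1^{\mathrm R})\ge D$, they have the same~$t$. By (C1), $w_2=\tilde w_2$.
\item Therefore $w_3\ne\tilde w_3$. By (T2), $E_t(w_3)\ne E_t(\tilde w_3)$.
\end{itemize}
By~\eqref{eq:forward}, $g$ takes different values on the two words, as claimed.

Let $T''$ consist of the words $w_1w_2w_3$ chosen from right to left:
\begin{align*}
&w_3\in J^{\mathrm R};\\
&w_2\in Y_b,&&\text{where } b=E_0(w_3)+E_1(w_3);\\
&w_1\in S_{t'}^{\mathrm L},&&\text{where } t'=N_{0b}(w_2)+N_{1b}(w_2).
\end{align*}
The same argument, with \eqref{eq:backward} and (C2) in place of \eqref{eq:forward} and (C1), shows that $T''$ is a tiling code that is $D$-good for~$g$.

The middle block of a word of $T'$ lies in $X_0\cup X_1$, and that of a word of $T''$ lies in $Y_0\cup Y_1$. By (C3), $d(T',T'')\ge D$. Lemma~\ref{l:glue} completes the proof.
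\end{proof}

It remains to supply two switches satisfying~\eqref{eq:apart}. We can put the second one on new arguments. Alternatively, we can take a translate of the first one, which keeps the number of arguments down at some cost in distance.

\begin{theorem}\label{th:codes}
Let $k$ and $j$ be positive integers.
\begin{itemize}
\item[\rm(a)] For every $n\ge8k+9$, there is a tiling code $T$ of length $n$ with $d(T)\ge2k+1$ and at most four arguments in every position.
\item[\rm(b)] For every $n\ge15j+8$, there is a tiling code $T$ of length $n$ with $d(T)\ge3j$ and two arguments in every position.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Put $D=2k+1$. Take two copies of the switch from Lemma~\ref{l:switch} on disjoint sets of arguments. They have no common support, so \eqref{eq:apart} holds. Lemma~\ref{l:terminal} gives a $D$-terminal of length $\ell=3k+3$. Since
$$
m:=n-2\ell\ge2k+3=D+2,
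$$
Lemma~\ref{l:chain} gives a $D$-chain of length~$m$. Now apply Theorem~\ref{th:main}.

(b) Put $D=3j$. Take the switch from Lemma~\ref{l:switch} with $k=2j$; it is a $D$-switch because $4j+1\ge D$. Let $h$ be the vector with ones in the first $3j$ of the $6j$ inner positions and zeros elsewhere. Adding $h$ to all value vectors preserves supports, clashes, and distances, so it yields a second $D$-switch on the same arguments.

Take a word from each switch, with the same support. By the last claim of Lemma~\ref{l:switch}, their value vectors differ in the inner positions by $h+u(\delta)$ for some $\delta\in\GF4$. If $\delta=0$, this vector has $3j$ ones there. If $\delta\ne0$, it has $j$ ones in the first half of the inner positions and $2j$ ones in the second half. So, \eqref{eq:apart} holds.

Lemma~\ref{l:terminal} gives a $D$-terminal of length $\ell=6j+3$. Since $m:=n-2\ell\ge3j+2$, we finish as in~(a).
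\end{proof}

\begin{remark}
In part (a), the chain occupies about $D$ positions and each terminal about $\frac32D$. This is where the ratio $D/n\approx\frac14$ comes from. A $D$-terminal of length $cD+o(D)$ would give the ratio $1/(1+2c)$.
\end{remark}

\section{Common faces in cube tilings}\label{s:geom}

The passage from codes to tilings is standard; see, e.g., \cite{CS,LS92}. We include a proof for any number of arguments.

\begin{lemma}\label{l:geom}
Let $T$ be a tiling code of length $n$ with at most $s$ arguments in every position, and let $d(T)\ge D$. Then there is a $2\ZZ^n$-periodic cube tiling of $\RR^n$ with translation vectors in $\frac1s\ZZ^n$ in which every common face of two cubes has dimension at most $n-D$.
\end{lemma}
\begin{proof}
Identify each $A_i$ with a subset of $\{0,\frac1s,\ldots,\frac{s-1}s\}$, and regard the values of words as the integers $0$ and~$1$. Put
$$
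\Lambda=\{x+v+2z:\ (x,v)\in T,\ z\in\ZZ^n\}.
$$
A point $\eta\in\RR^n$ defines the assignment $\xi_i(\theta)=\lfloor\eta_i-\theta\rfloor\bmod2$. The point lies in $x+v+2z+[0,1)^n$ if and only if $\lfloor\eta_i-x_i\rfloor=v_i+2z_i$ for all~$i$. This holds for exactly one $z$ if the word $(x,v)$ covers $\xi$, and for no $z$ otherwise. So, the half-open cubes $\lambda+[0,1)^n$, $\lambda\in\Lambda$, partition $\RR^n$, and their closures form a cube tiling.

Suppose that the cubes at distinct $\lambda,\lambda'\in\Lambda$ have a common face of dimension~$f$. Then $\lambda-\lambda'\in\{-1,0,1\}^n$, and this vector has at least $f$ zero entries. Since it is integral, the two corresponding words have the same support. Their values differ exactly in the positions where $\lambda-\lambda'$ is nonzero. Hence the words are distinct, and $D\le n-f$.
\end{proof}

\begin{theorem}\label{th:geom}
For every $n\ge1$,
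$$
K_n\le\tfrac34\,n+3\qquad\text{and}\qquad K_n^*\le\tfrac45\,n+5 .
$$
The first bound is witnessed by a $2\ZZ^n$-periodic tiling with centers in $\frac14\ZZ^n$.
\end{theorem}
\begin{proof}
For $n\ge17$, apply Theorem~\ref{th:codes}(a) with $k=\lfloor(n-9)/8\rfloor\ge(n-16)/8$ and Lemma~\ref{l:geom} with $s=4$. We get
$$
K_n\le n-(2k+1)\le\tfrac34n+3 .
$$
For $n\ge23$, apply Theorem~\ref{th:codes}(b) with $j=\lfloor(n-8)/15\rfloor\ge(n-22)/15$ and Lemma~\ref{l:geom} with $s=2$. We get
$$
K^*_n\le n-3j\le\tfrac45n+\tfrac{22}5 .
$$
For smaller $n$, the stated bounds are at least $n-1$, and the standard lattice tiling suffices.
\end{proof}

The differences $n-K_n$ and $n-K_n^*$ are trivially at most linear in~$n$, so their order is now determined.

\begin{corollary}\label{c:order}
As $n\to\infty$, we have $n-K_n=\Theta(n)$ and $n-K^*_n=\Theta(n)$.
\end{corollary}

Replacing each word $(x,v)$ in Theorem~\ref{th:codes}(b) by $x+2v\in\ZZ_4^n$, where $x\in\{0,1\}^n$, gives the following statement in the setting of Keller graphs.

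\begin{corollary}\label{c:keller}
For every $n\ge23$, there is a set of $2^n$ vectors in $\ZZ_4^n$ such that any two of them differ by $2$ in some position, and any two that are congruent modulo $2$ differ in at least $3\lfloor(n-8)/15\rfloor$ positions.
\end{corollary}

\end{document}
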